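# Global pole ladder and exact cusp-pair thresholds in locally nonlinear resonator networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Each visible pole of a linear network can add a pair of cusps to the response of an attached cubic spring. This pole ladder has been derived for isolated, lightly damped poles at first-harmonic order and tested numerically beyond that regime. We prove that its ceiling is global: a reciprocal network with $P$ visible modes has at most $2P-1$ first-harmonic cusps, whatever its damping and however its poles overlap. Any $2P-1$ frequencies can be realized as cusps, and gyroscopic coupling can break the bound set by the number of coordinates. The same sharp ceiling holds for near-sinusoidal orbits of the full differential equations, under a bound on the higher-harmonic response that is uniform over all networks with the same $P$. We also obtain the birth threshold of a weakly damped pole with every harmonic retained. For a hardening absorber tuned anywhere above the primary resonance, the true threshold constant is strictly larger than the first-harmonic value $8-4\sqrt3$, by at most $4.1\%$.

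## I. Introduction

The bistable region of a driven Duffing resonator ends in a cusp [3]. When the resonator is attached to a linear network, further cusps appear in pairs. Each pair either cuts a gap in a bistable band (beaks type) or bounds a new band (lips type). We ask how many pairs a network can hold, and at what coupling a given pair appears.

Describing-function theory locates jump resonance by a fixed region in the plane of the linear response [4,5], and has been used to design systems with several jumps [6]. Receptance methods condense a network onto its nonlinear coordinate [7]. Detached responses of two-mode systems have been analyzed directly [8] and by singularity theory [9]. In a Letter [2], Sarkar wrote the first-harmonic cusp condition as a phase contour of the driving-point receptance $G$, classified its folds, and computed the leading third-harmonic correction.

The closest work is Ref. [1], which resolves that contour pole by pole. For an isolated, lightly damped pole on a nearly real background $g<0$, it finds a birth when the participation of the pole reaches

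$$p^*\simeq(8-4\sqrt3)\,\omega_b\gamma_b|g| . \tag{1}$$

Here $\omega_b$ and $\gamma_b$ are the frequency and half-width of the pole. Reference [1] also observes at most $P-1$ coexisting extra pairs in 100 random networks, and states that its argument does not give a global pole-count theorem.

This paper proves that theorem, first at first-harmonic order (Section III) and then for the full equations (Section IV). Neither proof assumes isolated poles, light or proportional damping, or nondegenerate cusps. Section V gives an exact first-harmonic threshold for overlapping poles and an all-harmonic replacement for Eq. (1).

Two tools come from elsewhere. The Cauchy index is used in circuit synthesis to bound the numbers of inductors and capacitors in a reciprocal network [10,11]; we show that it also bounds the number of phase crossings. Eliminating higher harmonics by a contraction is a standard way to justify describing functions [12]. All results below are analytic. They concern folds of period-one orbits and make no claim about stability.

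## II. Reduction to the local receptance

### A. General reduction

Consider

$$M\ddot x+C\dot x+Kx+\beta(e^Tx)^3e=F\cos(\Omega t)\,e , \tag{2}$$

where $M,C,K$ are real, symmetric, positive definite $N\times N$ matrices, $e\neq0$ and $\beta\neq0$. Put

$$Z(s)=Ms^2+Cs+K,\quad \hat G(s)=e^TZ(s)^{-1}e,\quad G(\Omega)=\hat G(i\Omega),\quad W=1/G .$$

For $\operatorname{Re}s\ge0$, $\operatorname{Im}s>0$ and $x\ne0$,

$$\operatorname{Im}\,x^*Z(s)x=\operatorname{Im}s\,(2\operatorname{Re}s\;x^*Mx+x^*Cx)>0 .$$

Thus $Z$ is invertible there, and $x=Z^{-1}e$ gives $\overline{\hat G}=x^*Zx$. It follows that $W$ is finite and

$$\operatorname{Im}W(\Omega)>0\qquad(\operatorname{Re}\Omega>0,\ \operatorname{Im}\Omega\le0). \tag{3}$$

Also $\hat G(s)>0$ for real $s\ge0$. All poles and zeros of $\hat G$ therefore have $\operatorname{Re}s<0$.

We study periodic orbits with odd harmonics only. Write

$$e^Tx=X[\cos\theta+w(\theta)],\qquad w=\sum_{|n|\ge3\ \rm odd}w_ne^{in\theta},\qquad y=\tfrac34\beta X^2,$$

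with $\theta=\Omega t-\phi$. Call the orbit *near-sinusoidal* if

$$\|w\|:=\sum_n\max(|w_n|,|w_{-n}|)\le\tfrac19 .$$

With $G_n=G(n\Omega)$, and $[\,\cdot\,]_n$ denoting a Fourier coefficient, Eq. (2) is equivalent to

$$w_n=-\tfrac43yG_n[(\cos\theta+w)^3]_n\qquad(|n|\ge3), \tag{4}$$

$$Fe^{\pm i\phi}=X[W(\pm\Omega)+y\nu^\pm],\qquad \nu^\pm=\tfrac83[(\cos\theta+w)^3]_{\pm1}. \tag{5}$$

Suppose that $(n/3)^2|G_n|\le\Gamma$ for all odd $|n|\ge3$. Appendix A shows that, for $\Gamma|y|\le1/6$, Eq. (4) has exactly one solution with $\|w\|\le1/9$. This solution is holomorphic in $y$ and in the $G_n$, and

$$\nu^\pm=1+\sum_{j\ge1}\nu_j^\pm y^j,\qquad \sum_{j\ge1}|\nu_j^\pm|(6\Gamma)^{-j}\le\tfrac17 . \tag{6}$$

These orbits are therefore parametrized by $(y,\Omega)$, with drive amplitude given exactly by

$$\tfrac34\beta F^2=\mathcal P(y,\Omega):=y\,[W(\Omega)+y\nu^+]\,[W(-\Omega)+y\nu^-]. \tag{7}$$

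### B. Cusp condition

Folds satisfy $\mathcal P_y=0$. We call every solution of $\mathcal P_y=\mathcal P_{yy}=0$ a cusp, including degenerate ones.

At a birth, $\mathcal P_{y\Omega}$ vanishes as well, while the derivative of $\mathcal P_y$ in the varied network parameter does not. By Saji's criteria [13], the birth is of lips type if the Hessian of $\mathcal P_y$ in $(y,\Omega)$ is definite. It is of beaks type if that Hessian is indefinite and $\mathcal P_{yyy}\ne0$.

First-harmonic balance sets $\nu^\pm=1$. The cusp equations and Eq. (3) then give the known contour [2,4,5],

$$W(\Omega)=\sqrt3\,|y|\,e^{i\alpha},\qquad \alpha=\begin{cases}150^\circ,&\beta>0,\\ 30^\circ,&\beta<0.\end{cases} \tag{8}$$

The first-harmonic cusp frequencies are thus the positive solutions of

$$B(\Omega):=\frac{G(\Omega)}{G(-\Omega)}=B_0:=e^{-2i\alpha}. \tag{9}$$

## III. Global pole ladder at first-harmonic order

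### A. Counting the cusp frequencies

Let $m$ be the degree of the denominator of $\hat G$ in lowest terms. Let $I$ be its Cauchy index: the number of jumps from $-\infty$ to $+\infty$ along the real $s$ axis, minus the number of opposite jumps. Define

$$P=\tfrac12\,(m-I\operatorname{sgn}\beta). \tag{10}$$

If $\hat G$ has no real pole, then $I=0$ and $P$ is the number of visible pole pairs, as in Ref. [1]. A simple real pole adds one to $P$ if its residue has the sign opposite to $\beta$, and adds nothing otherwise.

**Theorem 1.** *Equation (9) has exactly $2P-1$ solutions in $\operatorname{Re}\Omega>0$, counted with multiplicity, and $P\le N$. Hence the network has at most $2P-1$ first-harmonic cusps.*

Write $\hat G=f/h$ in lowest terms. Then $\deg h=m$ and $\deg f=m-2$. The polynomials

$$U_1(s)=f(s)h(-s),\qquad U_2(s)=f(-s)h(s)$$

have no common root, because $f$ and $h$ are coprime and vanish only in $\operatorname{Re}s<0$. The required solutions therefore correspond to the roots $s=i\Omega$ of

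$$T=U_1-B_0U_2$$

in the upper half-plane.

The polynomial $T$ has degree $2m-2$. It has no real root, since $B_0$ is not real. If $m_\uparrow$ and $m_\downarrow$ count its roots above and below the real axis, then $\pi(m_\uparrow-m_\downarrow)$ is the increase of $\arg T$ along that axis. For real $s$ we have $T(-s)=-B_0\overline{T(s)}$, so the two half-axes contribute equally.

On $s\ge0$, the ratio $U_2/U_1=\hat G(-s)/\hat G(s)$ equals $1$ at both ends. The real vector $(U_1,U_2)$ thus turns through $-\pi$ times the Cauchy index of this ratio on $(0,\infty)$. That index is $-I$, because $\hat G(s)>0$, all real poles of $\hat G$ are negative, and $s\mapsto-s$ reverses orientation. The vector turns through $\pi I$.

The real-linear map $(U_1,U_2)\mapsto T$ has determinant $\sin2\alpha$, whose sign is $-\operatorname{sgn}\beta$. It preserves a rotation by a multiple of $\pi$, up to that sign. Consequently

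$$m_\uparrow-m_\downarrow=-2I\operatorname{sgn}\beta,\qquad m_\uparrow+m_\downarrow=2m-2,$$

and $m_\uparrow=2P-1$. The inequality $P\le N$ is proved in the next subsection.

The nonreal solutions of Eq. (9) occur in conjugate pairs. Every rung of the ladder is therefore always present in the complex frequency plane, and a birth is the arrival of such a pair on the real axis.

### B. The role of reciprocity

Set

$$\mathcal B=\begin{pmatrix}C&M\\M&0\end{pmatrix},\quad \mathcal A=\begin{pmatrix}-K&0\\0&M\end{pmatrix},\quad S=\mathcal B^{-1}\mathcal A,\quad v=\mathcal B^{-1}\begin{pmatrix}e\\0\end{pmatrix}.$$

Then $\hat G(s)=\sum_{j\ge0}h_js^{-j-1}$ with $h_j=v^T\mathcal BS^jv$. Symmetry gives $\mathcal BS=S^T\mathcal B$, so

$$h_{j+k}=(S^jv)^T\mathcal B\,(S^kv).$$

The form $\mathcal B$ is nondegenerate and has an $N$-dimensional null subspace, so it has $N$ positive and $N$ negative eigenvalues. The Hankel matrix $(h_{j+k})$ thus has at most $N$ eigenvalues of either sign. By the Kronecker and Hermite–Hurwitz theorems, its rank is $m$ and its signature is $I$ [14]. Hence $(m\pm I)/2\le N$. This is the mechanical form of the reactance count in Refs. [10,11].

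Passivity alone does not give the ceiling $2N-1$. Take the gyroscopically coupled pair

$$Z(s)=\begin{pmatrix}m_1s^2+\frac1{10}&\ell-\sigma s\\ \ell+\sigma s&(s+10)(s+10^4)\end{pmatrix},\qquad \ell^2=9000,\quad \sigma^2=\tfrac9{10},$$

with $e=(1,0)^T$. Its stiffness matrix is positive definite, and

$$\frac1{\hat G(s)}=m_1s^2+\frac{(s+1)(s+10^3)}{(s+10)(s+10^4)} .$$

At $\Omega=0,\,3,\,10^2,\,3\times10^3,\,10^5$, the last term has phases close to $0^\circ,55^\circ,10^\circ,55^\circ,5^\circ$. For small $m_1>0$, the phase of $W$ is near these values and then tends to $180^\circ$. A softening spring therefore has five cusps in this two-coordinate network. They survive a small added damping of the first coordinate.

### C. Realization of a prescribed ladder

*Any frequencies $0<\Omega_1<\dots<\Omega_{2P-1}$ form the first-harmonic cusp set of some network with $N=P$.*

For $0<a_1<\dots<a_{2P-1}$, consider

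$$G=\frac{\prod_{j\ \rm even}(a_j^2-\zeta)}{\prod_{j\ \rm odd}(a_j^2-\zeta)},\qquad \zeta=\Omega^2-2i\gamma\Omega .$$

Interlacing makes all the modal weights positive. This is therefore the receptance of a network with $M=\mathbb 1$, $C=2\gamma\mathbb 1$ and diagonal $K$.

Put $\Omega=a_j+\gamma\xi$. As $\gamma\to0$, $\arg G$ tends smoothly to $-\arg(i-\xi)$ for odd $j$, and to $\arg(i-\xi)-\pi$ for even $j$. Each limit crosses $-\alpha$ once, transversally. So there are cusps at $a_j+\gamma\xi_j(a,\gamma)$, with $\xi_j$ smooth up to $\gamma=0$.

The map from $a$ to these frequencies is the identity at $\gamma=0$. For small $\gamma$, the implicit function theorem supplies an $a$ that gives the prescribed values. Theorem 1 excludes any further cusp.

## IV. Pole ladder in the full equations

### A. A uniform ceiling

Continuity alone does not carry Theorem 1 to Eq. (2). Cusps can be degenerate and poles can be arbitrarily weak, so a fixed perturbation need not be small on the scale of the features being counted.

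Fix $0<r\le1/10$. Measure the higher-harmonic response by

$$\Gamma_r(\Omega)=\sup\Big\{(n/3)^2|G(n\Omega')| :\ |n|\ge3\text{ odd},\ \Omega'\in\mathbb C,\ |\Omega'-\Omega|\le r\Omega\Big\}.$$

**Theorem 2.** *There is an absolute constant $\epsilon_0>0$ with the following property. For every network (2), the near-sinusoidal orbits have at most $2P-1$ cusps satisfying*

$$\Gamma_r(\Omega)\,|y|\le(\epsilon_0r)^{2P-1}. \tag{11}$$

*For every $P$, the bound is attained.*

At a cusp, $|y|$ is close to $1/(\sqrt3|G|)$. Condition (11) thus restricts a ratio of linear responses, of the same kind as the diagnostic $|G(3\Omega)/G(\Omega)|$ of Ref. [2]. It does not involve pole separations or residues in the driven band.

### B. Confinement of the complex cusp frequencies

Put $d=2P-1$ and

$$V=\{\operatorname{Re}\Omega>0:\ |B(\Omega)-B_0|<\tfrac12\}.$$

On the imaginary axis, including infinity, $B$ is real or infinite, whereas $|\operatorname{Im}B_0|=\sqrt3/2$. So $V$ has compact closure in $\operatorname{Re}\Omega>0$, and $B$ maps it properly onto the disc $|B-B_0|<1/2$. By Theorem 1, this map has degree $d$.

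Passivity keeps $e^{-i\alpha}W$ off the closed negative real axis throughout $V$.

- For $\operatorname{Im}\Omega\le0$, Eq. (3) places its argument in $(-\alpha,180^\circ-\alpha)$.
- For $\operatorname{Im}\Omega>0$, use $W(\Omega)=\overline{W(\bar\Omega)}/B(\Omega)$ and $|\arg(B/B_0)|<30^\circ$. The argument then lies in $(\alpha-210^\circ,\alpha+30^\circ)$.

Both intervals lie inside $(-180^\circ,180^\circ)$. Hence $Y=(e^{-i\alpha}W)^{1/2}$ is holomorphic on $V$, with $\operatorname{Re}Y>0$.

Let $\tau=r/64$ and $\delta=\tau^d/2$. Let $U$ be a component of $\{\Omega\in V:|B-B_0|<\delta\}$ that contains a real point $\Omega_0$, and put $Y_0=Y(\Omega_0)$. Appendix B shows that any holomorphic function on $V$ of modulus below $1$ varies by at most $16\tau=r/4$ on $\bar U$. Apply this to

$$\frac{\Omega-\Omega_0}{\Omega+\Omega_0}\qquad\text{and}\qquad\frac{Y-Y_0}{Y+\overline{Y_0}} .$$

The result is

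$$|\Omega-\Omega_0|<r\Omega_0,\qquad |W(\Omega)|\le\big(\tfrac53\big)^2|W(\Omega_0)|<3|W(\Omega_0)|\qquad(\Omega\in\bar U). \tag{12}$$

### C. Counting the exact cusps

In this subsection, all constants implied by $O(\cdot)$ are absolute. Put $\epsilon=(\epsilon_0r)^d$. Then $\epsilon/\delta\le128\epsilon_0$ for $\epsilon_0\le1/64$, so a small $\epsilon_0$ makes any $O(\epsilon)$ term smaller than a given fixed fraction of $\delta$.

Let $(y_0,\Omega_0)$ be a cusp satisfying Eq. (11), and set $z=W(\Omega_0)/y_0$. By Eqs. (6) and (7), the cusp equations read

$$|z|^2+4\operatorname{Re}z+3=O(\epsilon)(1+|z|),\qquad 4\operatorname{Re}z+6=O(\epsilon)(1+|z|).$$

The first bounds $|z|$. Together with Eq. (3), the two then give

$$W(\Omega_0)=|y_0|\,[\sqrt3e^{i\alpha}+O(\epsilon)]. \tag{13}$$

In particular, $|B(\Omega_0)-B_0|<\delta$ and $|y_0|<|W(\Omega_0)|<2|y_0|$. Every such cusp therefore lies in a component $U$ of the kind considered above.

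Fix one such component and one such cusp in it. For $\Omega\in\bar U$, substitute $y=W(\Omega)u$ with $|u|\le2$. By Eq. (12), $\Gamma_r(\Omega_0)$ bounds the higher-harmonic data on $\bar U$, and $\Gamma_r(\Omega_0)|y|\le12\epsilon$. Equations (6) and (7) then give a holomorphic function

$$\mathcal Q(u,\Omega):=\mathcal P/W^3=u(1+u\nu^+)(B+u\nu^-)=u(1+u)(B+u)+O(\epsilon).$$

By Cauchy's estimate, the first two $u$-derivatives of the error are also $O(\epsilon)$ on $|u|\le1$.

Since $|1+B|/3<0.6$, Rouché's theorem shows that $\mathcal Q_{uu}$ has exactly one zero in $|u|<1$, namely

$$u_c(\Omega)=-\tfrac13(1+B)+O(\epsilon).$$

This zero is simple, and so it is holomorphic in $\Omega$. The remaining cusp equation is

$$\mathcal D(\Omega):=\mathcal Q_u(u_c,\Omega)=-\tfrac13(B-B_0)(B-\overline{B_0})+O(\epsilon)=0 .$$

On $\partial U$, the leading term has modulus at least $\delta/3$. A second use of Rouché's theorem shows that $\mathcal D$ has as many zeros in $U$ as $B-B_0$.

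Every cusp in $U$ that satisfies Eq. (11) has $|u|<1$, by Eq. (13). It is therefore a zero of $\mathcal D$, and uniqueness of $u_c$ makes distinct cusps distinct zeros. Summing over components and using Theorem 1 bounds the number of cusps by $2P-1$.

### D. Attainment of the ceiling

Take $N=P$, $M=\mathbb 1$, $K=\mathbb 1+2\varepsilon\operatorname{diag}(b_j)$ and $C=2\varepsilon\gamma\mathbb 1$, with distinct $b_j$ and all $e_j\ne0$. Scale $\Omega=1+\varepsilon\xi$ and $y=2\varepsilon\hat y$. As $\varepsilon\to0$, $\mathcal P/(2\varepsilon)^3$ tends smoothly to the first-harmonic expression with receptance

$$G_{\rm lim}(\xi)=\sum_j\frac{e_j^2}{b_j-\xi+i\gamma}.$$

For small fixed $\gamma$, $\operatorname{Im}(e^{i\alpha}G_{\rm lim})$ is positive at a short fixed distance below each $b_j$, and negative at the same distance above. It thus has $2P-1$ sign changes. These zeros are simple, because the numerator has degree $2P-1$.

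Simple crossings are nondegenerate solutions of the two cusp equations, so they persist for small $\varepsilon$. They have $\Gamma_r|y|=O(\varepsilon)$ and hence satisfy Eq. (11). This completes the proof of Theorem 2.

## V. Cusp-pair birth and the pole threshold

We now take $\beta>0$ and single out one mode:

$$G=G_a+\frac p{D_b},\qquad D_b=\omega_b^2-\Omega^2+2i\gamma_b\Omega . \tag{14}$$

The participation $p$ is varied at fixed background $G_a$.

### A. Overlapping poles

At first-harmonic order, the background need not be approximated. Let $\Lambda=\operatorname{Re}G-\sqrt3\operatorname{Im}G$, and define $\Lambda_a$ from $G_a$ in the same way. Cusps are the zeros of $\Lambda$, and folds exist where $\Lambda<0$. Direct substitution gives

$$\Lambda=\Lambda_a\Big(1-\frac p\Phi\Big),\qquad \Phi(\Omega)=\frac{\Lambda_a(\Omega)\,|D_b(\Omega)|^2}{\Omega^2-2\sqrt3\gamma_b\Omega-\omega_b^2}. \tag{15}$$

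The exact thresholds are therefore the positive nondegenerate critical values of $\Phi$.

At such a point $\Lambda''=\Lambda_a\Phi''/\Phi$. A pair created by increasing $p$ is thus of lips type if $\Lambda_a>0$ at the birth, and of beaks type if $\Lambda_a<0$. The assignment is reversed for a pair created by decreasing $p$.

For constant $\Lambda_a$ and small $\gamma_b$, put $\Omega=\omega_b+\gamma_b\xi$. Then $\Phi\simeq2\omega_b\gamma_b\Lambda_a(1+\xi^2)/(\xi-\sqrt3)$, with critical points $\xi=\sqrt3\pm2$. The threshold is $(8\pm4\sqrt3)\omega_b\gamma_b|\Lambda_a|$, where $\pm=\operatorname{sgn}\Lambda_a$. This contains Eq. (1).

### B. Weak-damping threshold with all harmonics

At the birth, $y$ is of order $1/|g|$ and does not vanish with the damping. Equation (1) is therefore not the weak-damping limit of the threshold of Eq. (2).

Let $\gamma_b$ and the background damping matrix be $O(\gamma)$, and let $G_0$ be the undamped background receptance. Assume that no odd multiple of $\omega_b$ is a natural frequency of the background, and that

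$$g:=G_0(\omega_b)\ne0,\qquad G_0(n\omega_b)<0\quad(n=3,5,\dots),\qquad \eta:=\Gamma/|g|\le\tfrac19 , \tag{16}$$

where $\Gamma=\sup_{n=3,5,\dots}(n/3)^2|G_0(n\omega_b)|$. The middle condition holds whenever $3\omega_b$ lies above all background resonances.

With $G_n=G_0(n\omega_b)$ in Eq. (4), $\nu^+=\nu^-=\nu$ is real. Define secant and tangent stiffnesses, and three related functions:

$$k_s=y\nu,\qquad k_t=k_s+2yk_s',\qquad A_{s,t}=1+gk_{s,t},\qquad \Delta=\frac{k_t}{A_t}-\frac{k_s}{A_s}.$$

Along the response curve of the undamped background, $F=XA_s/g$. Hence $g^2\Delta=X/F-dX/dF$, the difference between its secant and tangent compliances.

**Theorem 3.** *Under Eq. (16), $\Delta$ has exactly one critical point $y_*$ in $0<|g|y\le3/4$. For small $\gamma$, the full equations create a cusp pair as $p$ increases through*

$$p^*=c\,\omega_b\gamma_b|g|\,[1+O(\gamma)],\qquad c=\frac4{|g\Delta(y_*)|}. \tag{17}$$

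*The birth is of beaks type for $g<0$ and of lips type for $g>0$. With $\bar\mu=3+9\eta/7$,*

$$8-4\sqrt3<c\le4\,\frac{\sqrt{\bar\mu}-1}{\sqrt{\bar\mu}+1}\quad(g<0),\qquad 4\,\frac{\sqrt{\bar\mu}+1}{\sqrt{\bar\mu}-1}\le c<8+4\sqrt3\quad(g>0). \tag{18}$$

Since $\bar\mu\le22/7$, the true constant differs from the first-harmonic one by less than $4.1\%$.

To derive Eq. (17), set $\Omega=\omega_b+\gamma_b\xi$ and $p=2\omega_b\gamma_bq$. On compact sets of $(\xi,q)$, and with all derivatives,

$$G(\Omega)=g+\frac q{i-\xi}+O(\gamma),\qquad G(n\Omega)=G_0(n\omega_b)+O(\gamma/n^2). \tag{19}$$

In the limit, $\mathcal P_y=\operatorname{Re}[(W+k_s)\overline{(W+k_t)}]$. Multiplication by the positive factor $|(i-\xi)G|^2$ gives the fold function

$$\begin{aligned}\Psi&=A_sA_t+(\xi A_s-qk_s)(\xi A_t-qk_t)\\&=A_sA_t\big[(\xi-q\chi)^2+1-\tfrac14q^2\Delta^2\big],\end{aligned} \tag{20}$$

where $\chi=\frac12(k_s/A_s+k_t/A_t)$.

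Appendix C shows that $A_s>0$ on the stated range of $y$. Where $A_t=0$, we have $\Psi_\xi=-qk_tA_s\ne0$, so no birth occurs. Elsewhere, $\Psi=\Psi_\xi=\Psi_y=0$ is equivalent to

$$\xi=q\chi,\qquad q=2/|\Delta|,\qquad \Delta'=0 .$$

Appendix C also proves that $y_*$ exists and is unique, that $\Delta''(y_*)<0$, and that $\Delta(y_*)$ and $A_sA_t$ have the sign of $g$. It then establishes Eq. (18).

### C. Local catastrophe type

At the point just found, the Hessian of $\Psi$ in $(y,\xi)$ has determinant

$$\mathcal H=-(qA_sA_t)^2\Delta\Delta'',$$

which has the sign of $g$. Also $\Psi_q=-\frac12qA_sA_t\Delta^2$ has the sign of $-g$, and $\Psi_{yy}>0$ by Eq. (C3).

The criteria of Section II B therefore give lips for $g>0$ and beaks for $g<0$. Eliminating $y$ through $\Psi_y=0$ leaves

$$\frac{\mathcal H}{2\Psi_{yy}}\,\delta\xi^2+\Psi_q\,\delta q+\dots=0,$$

so in both cases the pair exists for $\delta q>0$.

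The Jacobian of $(\Psi,\Psi_y,\Psi_\xi)$ with respect to $(q,y,\xi)$ is $\Psi_q\mathcal H\ne0$. By Eq. (19) and the implicit function theorem, the birth persists for small $\gamma$, with an $O(\gamma)$ displacement and the same signs. This proves Theorem 3.

### D. Two-mode absorber

The absorber of Ref. [1] has natural frequencies $\omega_{1,2}$, half-widths $\gamma_{1,2}=O(\gamma)$ and a coupling spring $\kappa$. With $D_j=\omega_j^2+\kappa-\Omega^2+2i\gamma_j\Omega$, its exact receptance is

$$G=\frac1{D_1}+\frac{\kappa^2/D_1^2}{D_2-\kappa^2/D_1}.$$

Put $g=1/(\omega_1^2-\omega_2^2)$, and introduce $q$ and $\xi$ by

$$g^2\kappa^2=2\omega_2\gamma_2q,\qquad \Omega^2=\omega_2^2+\kappa-g\kappa^2+2\omega_2\gamma_2\xi .$$

Equation (19) then holds with $\sqrt\gamma$ in place of $\gamma$, and with $G_0(n\omega_2)=1/(\omega_1^2-n^2\omega_2^2)$. Here

$$\eta=\frac{|\omega_2^2-\omega_1^2|}{9\omega_2^2-\omega_1^2},$$

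so Eq. (16) holds for every $\omega_2\ge\sqrt5\,\omega_1/3$ other than $\omega_2=\omega_1$. For all these tunings, the proof above gives

$$\kappa^{*2}=c\,\omega_2\gamma_2|\omega_2^2-\omega_1^2|\,[1+O(\sqrt\gamma)]. \tag{21}$$

This includes the whole beaks branch $\omega_2>\omega_1$.

## VI. Discussion

The ceiling seen in the ensemble of Ref. [1] is a consequence of passivity and reciprocity. Overlap and damping decide how many of the $2P-1$ complex cusp frequencies are real, but they cannot add more. Under Eq. (11), higher harmonics cannot add more either.

For a weakly damped pole, higher harmonics raise the beaks threshold and lower the lips threshold. The first sign agrees with the $0.30\%$ upward shift that Refs. [1,2] report for their benchmark beaks birth. Reference [1] also reports an upward shift of about $15\%$ for a lips example at $\omega_2=0.60$ and finite damping. That example is not covered by the limit theorem, and we have not accounted for it.

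### A. Scope and open directions

The ceilings count coexisting cusps. They do not count the births and annihilations met during a parameter sweep.

Theorem 2 says nothing about cusps that violate Eq. (11), such as those near strong superharmonic resonances, or about orbits with even harmonics. We have not evaluated $\epsilon_0$, and we do not know whether the exponential dependence on $P$ in Eq. (11) is necessary.

Theorem 3 is asymptotic in the damping. At finite damping, Eq. (15) is exact only within first-harmonic balance.

## Appendix A: Elimination of the higher harmonics

The norm $\|\cdot\|$ is submultiplicative, and $\|\cos\theta\|=1$. Let $\mathcal G$ multiply harmonic $n$ by $G_n$ for odd $|n|\ge3$, and remove the fundamental. Then

$$\|\mathcal Gf\|\le\Gamma\|f\|,\qquad \|\mathcal G\cos^3\theta\|\le\tfrac14\Gamma,\qquad \|\mathcal G(w\cos^2\theta)\|\le\tfrac35\Gamma\|w\|.$$

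For the last bound, multiplication by $\cos^2\theta$ sends harmonic $n$ to $n-2,n,n+2$ with weights $\frac14,\frac12,\frac14$. The resulting factor is at most $\frac12+\frac14\cdot\frac9{25}$ for $|n|=3$, and at most $\frac14+\frac34\cdot\frac9{25}$ for $|n|\ge5$.

Put $t=\Gamma|y|$. On the ball $\|w\|\le a$, the right side of Eq. (4) has norm at most $t\varphi(a)$ and Lipschitz constant at most $t\varphi'(a)$, where

$$\varphi(a)=\tfrac13+\tfrac{12}5a+4a^2+\tfrac43a^3 .$$

Since $\varphi(1/9)<2/3$ and $\varphi'(1/9)<4$, it is a contraction of the ball of radius $1/9$ for $t\le1/6$. Its iterates converge uniformly, which gives holomorphy.

Write $w=\sum_jw^{(j)}y^j$. Induction with the same estimates gives $\|w^{(j)}\|\le a_j\Gamma^j$, where $a(t)=\sum_ja_jt^j$ solves $a=t\varphi(a)$. Iterating this scalar equation from zero shows that $a(1/6)\le1/9$.

The part of $\nu^+$ linear in $w$ is $2w_3$, of modulus at most $\|w\|$. The quadratic part is $4([w^2]_0+[w^2]_2)$. Only products of a positive and a negative harmonic contribute to it, so it is bounded by $2\|w\|^2$. The cubic part is bounded by $\frac43\|w\|^3$. The same bounds hold for $\nu^-$.

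Thus $\nu^\pm-1$ is majorized coefficientwise by $a+2a^2+\frac43a^3$. At $a=1/9$ this is less than $1/7$, which proves Eq. (6).

The first coefficient is $\nu_1^+=-G_3/3$. If $G_n=G_{-n}\le0$ for all $n$, the iteration has nonnegative coefficients, and every $\nu_j\ge0$.

## Appendix B: Oscillation on a confined component

Let $\psi$ be holomorphic on $V$, with $|\psi|<1$. For $|b-B_0|<1/2$, form the monic polynomial of degree $d$

$$\Pi(z,b)=\prod_{\Omega\in V,\ B(\Omega)=b}[z-\psi(\Omega)],$$

with roots repeated according to multiplicity. Its coefficients are holomorphic in $b$, because $B$ is proper on $V$. For $|z|\le1$ we have $|\Pi|\le2^d$.

If $\Omega\in\bar U$, then $\Pi(\psi(\Omega),B(\Omega))=0$ and $|B(\Omega)-B_0|\le\tau^d/2$. Schwarz's lemma in the variable $b$ gives

$$|\Pi(\psi(\Omega),B_0)|\le2^{d+1}\tau^d\le(4\tau)^d .$$

We use two standard facts [15]. For a monic polynomial of degree $d$, the set where its modulus is at most $\rho^d$ has logarithmic capacity $\rho$. A compact connected set has diameter at most four times its capacity. It follows that $\psi(\bar U)$ has diameter at most $16\tau$.

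## Appendix C: Critical point and threshold bounds

On $0<|g|y\le3/4$ we have $6\Gamma y\le9\eta/2\le1/2$. All $\nu_j$ are nonnegative, and $\nu_1>0$. Equation (6) therefore gives

$$1\le\nu\le\tfrac{15}{14},\qquad yk_s'\ge k_s\ge y,\qquad 0\le yk_s''\le\tfrac3{14},\qquad 0\le y(yk_s'')'\le\tfrac57 .$$

Here we used $\max_jj(j+1)2^{-j}=3/2$ and $\max_jj^2(j+1)2^{-j}=5$. In particular, $A_s\ge1-45/56>0$.

Define $R>0$ by $R^2=k_t'/k_s'=3+2yk_s''/k_s'$, and put $L=y(\ln R^2)'$. Then

$$3\le R^2\le\tfrac{24}7,\qquad L\le\tfrac{10}{21}. \tag{C1}$$

**Uniqueness.** We have

$$\Delta=\frac{2yk_s'}{A_sA_t},\qquad \Delta'=\frac{k_s'E}{(A_sA_t)^2},\qquad E=R^2A_s^2-A_t^2 .$$

Put $\varrho=A_t/A_s$. The difference $A_t-A_s=2yA_s'$ has the sign of $g$. At a zero of $E$ it follows that $\varrho=R\operatorname{sgn}g$, so $\Delta$ and $A_sA_t$ have the sign of $g$ there. Using $A_t'=R^2A_s'$, we find at such a zero

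$$yE'=A_t^2\,[L-(\varrho-1)^2]<0, \tag{C2}$$

because $(\sqrt3-1)^2>10/21$. Hence $E$ has at most one zero, and $\Delta''<0$ there.

**Existence.** At $y=0$, $E=2$. At $|g|y=3/4$ there are two cases.

- If $g>0$, then $\varrho\ge1+2gk_s/(1+gk_s)\ge13/7$, and $(13/7)^2>24/7$.
- If $g<0$, then $0<A_s\le1/4$ and $A_t\le-5/4$.

In both cases $E<0$, so $y_*$ exists.

**Nondegeneracy.** At $y_*$ we have $\chi'=k_s'/A_s^2$, and Eq. (C2) gives $\Delta\Delta''=2\chi'^2[L-(\varrho-1)^2]/\varrho$. Differentiating Eq. (20) twice yields

$$\Psi_{yy}=q^2A_sA_t\big(2\chi'^2-\tfrac12\Delta\Delta''\big)=q^2A_s^2\chi'^2(R^2+1-L)>0 . \tag{C3}$$

**Bounds.** Put $u=|g|k_s$ and $\mu=k_t/k_s=3+2y\nu'/\nu$. Equation (6) gives $0<y\nu'\le6\Gamma y/7$, so $3<\mu\le\bar\mu$. The variable $u$ passes through $1/\sqrt3$ within the range considered.

For $g>0$, the point $y_*$ maximizes

$$|g\Delta|=\frac1{1+u}-\frac1{1+\mu u}.$$

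This expression increases with $\mu$. At constant $\mu$, its maximum is $(\sqrt\mu-1)/(\sqrt\mu+1)$, reached at $u=\mu^{-1/2}$.

For $g<0$, the point $y_*$ minimizes, on the interval where $A_t<0$,

$$|g\Delta|=\frac1{1-u}+\frac1{\mu u-1}.$$

This expression decreases with $\mu$. At constant $\mu$, its minimum is $(\sqrt\mu+1)/(\sqrt\mu-1)$, again reached at $u=\mu^{-1/2}$.

In each case, replacing $\mu$ by $\bar\mu$ gives the non-strict bound in Eq. (18). Evaluating at $u=1/\sqrt3$, where $\mu>3$, gives the strict one.

## References

1. K. Sarkar, *Pole-organized cusp catastrophes in locally nonlinear resonator networks*, arXiv:2610.00150 (2026).
2. K. Sarkar, *Linear response predicts cusp-pair births in networks with a localized cubic*, arXiv:2609.11574 (2026).
3. P. J. Holmes and D. A. Rand, J. Sound Vib. **44**, 237 (1976).
4. J. C. West, J. L. Douce, and R. K. Livesley, Proc. IEE B **103**, 463 (1956).
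5. A. Fukuma and M. Matsubara, IEEE Trans. Autom. Control **11**, 699 (1966).
6. A. Buscarino, C. Famoso, L. Fortuna, and M. Frasca, Int. J. Control **93**, 282 (2020).
7. Y. Ren and C. F. Beards, J. Sound Vib. **172**, 593 (1994).
8. G. Gatti, M. J. Brennan, and I. Kovacic, Physica D **239**, 591 (2010).
9. G. I. Cirillo, G. Habib, G. Kerschen, and R. Sepulchre, J. Sound Vib. **392**, 295 (2017).
10. T. H. Hughes and M. C. Smith, *Algebraic criteria for circuit realisations*, in *Mathematical System Theory: Festschrift in Honor of Uwe Helmke* (2013).
11. T. H. Hughes, *On the internal signature and minimal electric network realizations of reciprocal behaviors*, arXiv:1804.01489 (2018).
12. A. I. Mees and A. R. Bergen, *Describing functions revisited*, IEEE Trans. Autom. Control **20**, 473 (1975).
13. K. Saji, Hiroshima Math. J. **40**, 229 (2010); arXiv:0905.2455.
14. F. R. Gantmacher, *The Theory of Matrices*, Vol. 2 (Chelsea, 1959), Ch. XV.
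15. T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Secs. 5.2–5.3.
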